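\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantization of Poisson orbifolds is undecidable]{Deformation quantization of Poisson orbifolds is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantization of noncommutative Poisson structures on orbifolds is a universal problem. Let $\Gamma$ be a finite linear symplectic group containing a symplectic reflection, for instance $\Gamma=\mathbb{Z}_2$. To every system of algebraic partial differential equations with a formal parameter we assign a Poisson structure on a smash product $S(V^\ast)\rtimes\Gamma$ which can be quantized if and only if the system can be solved. It follows that, already for one fixed space $V$, quantizability is undecidable, and in fact $\Sigma^1_1$-complete. Some Poisson structures can be quantized to every finite order but not formally. Others have quantizations, none of which is computable.
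\end{abstract}

\maketitle

\section{Introduction}

A basic question of deformation theory is whether a first-order deformation is the beginning of a deformation to all orders. For an associative algebra $A$, the first-order deformations are the elements $\Pi$ of the Hochschild cohomology group $HH^2(A,A)$, and $\Pi$ survives to the second order exactly when its Gerstenhaber bracket $[\Pi,\Pi]$ vanishes \cite{Ger}. Following \cite{BG}, \cite{Xu}, such a class is called a (noncommutative) Poisson structure. A \emph{quantization} of $\Pi$ is an associative product on $A[[t]]$,
\begin{equation}\label{star}
a\ast b=ab+\sum_{n\geq 1}t^n\mu_n(a,b)\,,\qquad [\mu_1]=\Pi\,.
\end{equation}

For polynomial algebras Kontsevich's theorem \cite{Kon} gives the best possible answer: there is no further condition on $\Pi$, and the $\mu_n$ are given by a formula. Singular commutative algebras may have further obstructions \cite{Mat}. The natural place to look for a noncommutative version of the theorem is the smash product $A_\Gamma=S(V^\ast)\rtimes\Gamma$ of a polynomial algebra with a finite linear group. This algebra describes the orbifold $V/\Gamma$ and is homologically smooth. Its Hochschild cohomology and Gerstenhaber bracket are known \cite{NPPT}, \cite{HT}, \cite{NW}. Halbout and Tang \cite{HT}, working with smooth functions, expected the Poisson structures they had found to be quantizable and conjectured a formality theorem for orbifolds.

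Many structures on $A_\Gamma$ have indeed been quantized. Constant ones lead to symplectic reflection algebras \cite{EG}, and linear ones are treated in \cite{HOT}, \cite{SW}. Sharapov and Skvortsov \cite{ShSk} obtained recurrent formulas for the $\ast$-product whenever $\Pi$ comes from a central cocycle of a multiplicative coresolution. They also point out that no general method is known for solving the equations for the $\mu_n$, since solvability at each order depends on the choices made at the previous ones. The general problem for orbifolds is posed again in \cite{SSS}.

In this paper we prove that no such method exists, even for $\Gamma=\mathbb{Z}_2$. Let $\Gamma$ be a finite group of symplectic transformations of a vector space $W$, and let $V$ be the sum of $W$ and a trivial representation. If $\Gamma$ has no symplectic reflections, every Poisson structure on $A_\Gamma$ is quantized by Kontsevich's formula. In all other cases we show the following.
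\begin{itemize}
\item For every system of algebraic partial differential equations one can write down a Poisson structure on some $A_\Gamma$ that is quantizable iff the system has a solution in $k[u_1,\ldots,u_r][[t]]$ (Theorem \ref{Th} and Corollary \ref{PDE}).
\item For a suitable fixed $V$, quantizability is a $\Sigma^1_1$-complete property (Theorem \ref{Und}). It cannot be decided by an algorithm, nor expressed by any condition of first-order arithmetic on the coefficients of $\Pi$.
\item There are Poisson structures that can be quantized modulo $t^n$ for every $n$ and have no quantization (Sec. \ref{Finite}).
\item There are quantizable Poisson structures for which, in every quantization, the degrees of the $\mu_n$ exceed every computable bound (Corollary \ref{Noncomp}).
\end{itemize}

The idea is easiest to explain for $\Gamma=\mathbb{Z}_2=\{1,\gamma\}$ acting on the plane by $\pm1$. The algebra $B=k[x,y]\rtimes\mathbb{Z}_2$ has the deformation $[x,y]=t\gamma$. Its central elements $\xi_1=x^2$, $\xi_2=y^2$, $\xi_3=xy+yx$ satisfy
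\begin{equation}\label{quadric}
\xi_3^2-4\xi_1\xi_2=t^2\,.
\end{equation}
We adjoin commuting variables to $B$ and give them a Poisson bracket whose coefficients describe a configuration of points and lines in the projective plane. Any quantization turns out to deform this configuration, with \emph{central} coordinates and with all incidences intact. Hence any polynomial equations that we build into the configuration must continue to hold. One of them is taken to be $\xi_3^2-4\xi_1\xi_2=s^2$, with an unknown $s$ that vanishes at $t=0$. By Eq. (\ref{quadric}), the unknown $s$ is forced to move at the first order in $t$. It can then serve as the formal parameter of an arbitrary system of equations.

The encoding of equations by configurations is due to von Staudt, and its use for universality theorems to Mn\"ev \cite{Mn} and Vakil \cite{Vak}. The link between Diophantine equations and differential equations through Euler operators is taken from Denef and Lipshitz \cite{DL}. The replacement of derivatives by conditions on the arguments of the unknowns comes from the work on Artin approximation with constraints, see \cite{BDLD}. The new ingredients are the Poisson structure that carries the configuration and the proof that every quantization remembers it. The main theorem is proved in Sec. \ref{Univ}, without any use of formality, and its consequences are derived in Sec. \ref{Examples}.

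\section{Preliminaries}\label{Prel}

We fix a number field $k_0$, a symplectic vector space $W$, and a finite group $\Gamma\subset\mathrm{Sp}(W)$ defined over $k_0$. The ground field $k$ is an arbitrary extension of $k_0$. For $\Gamma=\mathbb{Z}_2$ one can take $k_0=\mathbb{Q}$.

A Poisson structure is \emph{quantizable modulo $t^n$} if there is a product (\ref{star}) that is associative modulo $t^n$. By an equivalence transformation $1+tT$ one can make $\mu_1$ equal to any chosen representative of $\Pi$. A deformation of a unital algebra is unital. We will often use the following form of Nakayama's lemma. If a $k[[t]]$-linear map between $t$-adically complete torsion-free modules is surjective modulo $t$, then it is surjective, and its kernel reduces onto the kernel of the reduced map. In particular, a map that is bijective modulo $t$ is bijective.

An element $\gamma\in\Gamma$ is a \emph{symplectic reflection} if $N^\gamma=\mathrm{im}(1-\gamma)$ is a plane. Let $S_\Gamma$ be the set of symplectic reflections, and let $\omega_\gamma\in\Lambda^2N^\gamma$ be the bivector dual to the symplectic form of $N^\gamma$. We put
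$$
B=S(W^\ast)\rtimes\Gamma\,,\qquad V=W\oplus k^N\,,\qquad A_\Gamma=S(V^\ast)\rtimes\Gamma=B[z_1,\ldots,z_N]\,,
$$
where $\Gamma$ acts trivially on $k^N$. One has (see e.g. \cite[Sec. 4.2]{ShSk})
\begin{equation}\label{HH2}
HH^2(A_\Gamma,A_\Gamma)=\big(S(V^\ast)\otimes\Lambda^2V\big)^\Gamma\oplus\Big(\bigoplus_{\gamma\in S_\Gamma}S({V^\gamma}^\ast)\otimes\Lambda^2N^\gamma\Big)^\Gamma .
\end{equation}
A Poisson structure defined over $k_0$ is therefore a finite list of polynomials, and can be the input of an algorithm. If $S_\Gamma$ is empty, it is just an invariant Poisson bivector. It is then quantized by Kontsevich's $\mathrm{GL}(V)$-equivariant formula, or by its version with rational weights \cite{Dol}. From now on we assume that $S_\Gamma\neq\varnothing$.

Let $H$ be the quotient of $(T(W^\ast)\rtimes\Gamma)[t]$ by the relations
\begin{equation}\label{SRA}
[x,y]=t\sum_{\gamma\in S_\Gamma}\omega_\gamma(x,y)\,\gamma\,,\qquad x,y\in W^\ast .
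\end{equation}
It is graded, with $W^\ast$ in degree $1$ and $t$ in degree $2$. We need two results of Etingof and Ginzburg \cite[Theorems 1.3, 3.1, 3.3]{EG}:\footnote{Both assertions are insensitive to extension of the ground field. They reduce to the case of an indecomposable reflection group as follows. The algebra $H$ is induced from the algebra of the subgroup generated by $S_\Gamma$. The latter is a tensor product of indecomposable factors and a polynomial ring, and its $\Gamma$-invariant central elements are central in $H$.} \emph{the algebra $H$ is free over $k[t]$ with $H/tH=B$, and its center $\mathcal{Z}$ maps onto the center $Z=S(W^\ast)^\Gamma$ of $B$.} It follows that $\mathcal{Z}/t^n\mathcal{Z}$ is the center of $H/t^nH$. Moreover, $\mathcal{Z}$ is generated by $t$ and by homogeneous lifts $\xi_1,\ldots,\xi_d$ of generators of $Z$. We identify $H$ with $B[t]$ as a $k[t]$-module, preserving the unit, and write $\beta$ for the first-order term of its product. The same letter denotes the $k[z]$-bilinear extension of $\beta$ to $A_\Gamma$.

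Next, let $C$ be a commutative $\mathbb{Q}$-algebra and $R$ a polynomial ring over $C$. A \emph{Lie--Rinehart algebra} is an $R$-module $\mathcal{L}$ with a $C$-linear Lie bracket and an $R$-linear Lie homomorphism $\mathcal{L}\to\mathrm{Der}_C(R)$ such that $[X,fY]=f[X,Y]+X(f)Y$. If $\mathcal{L}$ is free of finite rank, its symmetric algebra is a polynomial ring $C[z]$ with a $C$-bilinear Poisson bracket. Suppose that $t\in C$ is nilpotent, and multiply the bracket of $\mathcal{L}$ and its action on $R$ by $t$. By Rinehart's Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 3.1]{Rin}, the ordered monomials in the $z$'s form a $C$-basis of the enveloping algebra. Hence so do the symmetrized monomials. In the latter basis the product takes the form
\begin{equation}\label{Rin}
f\star g=fg+\tfrac t2\{f,g\}+O(t^2)\,,\qquad f,g\in C[z]\,.
\end{equation}
This construction commutes with change of the ring $C$.

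Finally, we specify the equations to be encoded. For $K\subset\{1,\ldots,r\}$ let $u_K$ denote the set of variables $u_\nu$ with $\nu\in K$. A \emph{system} $\mathcal{S}$ consists of
\begin{itemize}
\item finitely many unknowns $\phi$, each with a subset $K_\phi\subset\{1,\ldots,r\}$;
\item finitely many polynomial equations $F(t,u,\phi)=0$ with coefficients in $k_0$;
\item initial values $\phi^0\in k_0[u_{K_\phi}]$ satisfying $F(0,u,\phi^0)=0$.
\end{itemize}
A \emph{solution} over $k$ is a collection of series $\phi\in k[u_{K_\phi}][[t]]$ that satisfy the equations and reduce to the $\phi^0$ at $t=0$. Solutions modulo $t^n$ are defined in the same way.

\section{Universality}\label{Univ}

Our main result reads as follows.

\begin{theorem}\label{Th}
Suppose that $\Gamma$ contains a symplectic reflection. There is an algorithm assigning to each system $\mathcal{S}$ an integer $N$ and a Poisson structure $\Pi$ on $A_\Gamma=B[z_1,\ldots,z_N]$, defined over $k_0$, with the following properties for every field $k\supset k_0$.
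\begin{enumerate}
\item[(i)] $\Pi$ is quantizable over $k$ iff $\mathcal{S}$ has a solution over $k$.
\item[(ii)] If $\mathcal{S}$ has a solution modulo $t^n$, then $\Pi$ is quantizable modulo $t^n$.
\item[(iii)] $N$ does not depend on the initial values of $\mathcal{S}$.
\end{enumerate}
\end{theorem}

The proof occupies the whole section. We first construct $\Pi$ and quantize it by means of a solution. Then we recover a solution from an arbitrary quantization.

\subsection{Points and lines}\label{Points}
We enlarge $\mathcal{S}$ by unknowns $s,\xi_1,\ldots,\xi_d,\zeta$ with $K=\varnothing$, and by unknowns $\upsilon_\nu$ with $K=\{\nu\}$. The equations of the enlarged system $\mathcal{S}^+$ are
\begin{itemize}
\item the minimal polynomial of a primitive element of $k_0/\mathbb{Q}$, evaluated at $\zeta$;
\item the defining relations of the algebra $\mathcal{Z}$, with $s$ in place of $t$;
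\item the equations $F(s,\upsilon,\phi)=0$.
\end{itemize}
After expressing the elements of $k_0$ through $\zeta$ and clearing denominators, these equations have integer coefficients and contain neither $t$ nor $u$. We also introduce unknowns for the intermediate results of all arithmetic operations, allowing them to depend on every $u_\nu$. Then each equation has one of the forms
\begin{equation}\label{basic}
f=0\,,\qquad f=1\,,\qquad f=f'f''+f'''\,,
\end{equation}
where the letters belong to the set $\mathcal{F}$ of all unknowns.

By a solution of $\mathcal{S}^+$ over a commutative ring $C$ we mean values $f\in C[u_{K_f}]$ satisfying Eqs. (\ref{basic}). There is an \emph{initial solution} over $Z$. In it $s=0$, the $\xi$'s are the generators of $Z$, $\zeta$ is the primitive element, $\upsilon_\nu=u_\nu$, and $\phi=\phi^0$. A solution of $\mathcal{S}$ modulo $t^n$ lifts the initial solution to $\mathcal{Z}/t^n\mathcal{Z}$, with $s=t$.

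We now construct columns $v_i$, $i\in I$ (points), and rows $\ell_j$, $j\in J$ (lines), each with three entries in the polynomial ring $\mathbb{Z}[\mathcal{F}]$. The affine point $(x,y)$ is the column with entries $x,y,1$. We start from the \emph{frame}
$$
(1,0,0)^T,\qquad(0,1,0)^T,\qquad(0,0,1)^T,\qquad(1,1,1)^T
$$
and from the points $v_f=(f,0)$, $f\in\mathcal{F}$. To these we add, in the order listed,
\begin{itemize}
\item the lines $y=0$, $x=0$, $x=1$, $y=x$, and the line at infinity;
\item for each $f$: the line $x=f$, the point $(f,f)$, the line $y=f$, the points $(0,f)$ and $(1,f)$, the line $y=fx$, and its point at infinity;
\item for each equation $f=f'f''+f'''$: the point $(f'',f)$ and the line $y=f'x+f'''$.
\end{itemize}
Up to sign, each added vector is the cross product of two earlier ones, and one of its entries is $\pm1$.

The incidence relation $\mathcal{R}\subset I\times J$ consists of three kinds of pairs. Each added vector is incident to the two vectors from which it was obtained. Each $v_f$ is incident to $y=0$. Finally, the three types of equations (\ref{basic}) are recorded by making, respectively, $v_f$ incident to $x=0$, $v_f$ incident to $x=1$, and $(f'',f)$ incident to $y=f'x+f'''$. We put $K_i=\varnothing$ for the points of the frame, $K_i=K_f$ for $v_f$, and $K_i=\{1,\ldots,r\}$ for the other points. A solution of $\mathcal{S}^+$ over $C$ thus gives
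\begin{equation}\label{conf}
v_i\in C[u_{K_i}]^3\,,\qquad \ell_j\in C[u]^3\,,\qquad \ell_jv_i=0\quad\text{for }(i,j)\in\mathcal{R}\,.
\end{equation}
The converse holds over noncommutative rings in the following form.

\begin{lemma}\label{Staudt}
Let $\mathcal{B}$ be a $t$-adically complete $k[[t]]$-algebra, and fix values of the unknowns in the center of $\mathcal{B}/t\mathcal{B}$ satisfying Eqs. (\ref{basic}). Let $\hat v_i$, $\hat\ell_j$ be lifts to $\mathcal{B}$ of the corresponding points and lines such that $\hat\ell_j\hat v_i=0$ for $(i,j)\in\mathcal{R}$, and suppose that the frame is undeformed. Then, up to a unit factor on the right, $\hat v_f=(\hat f,0,1)^T$ for a lift $\hat f$ of $f$. If all the $\hat f$ are central, they satisfy Eqs. (\ref{basic}).
\end{lemma}

\begin{proof}
Consider two columns with central entries whose cross product has an entry $\pm1$. The rows annihilating both are exactly the left multiples of the cross product. The dual statement holds for two rows. Therefore the lift of the line $y=0$ is a unit multiple of $(0,1,0)$, which gives the first claim. If the $\hat f$ are central, induction along the construction shows that every $\hat v_i$ and $\hat\ell_j$ is a unit multiple of $v_i$ or $\ell_j$ evaluated at the $\hat f$. The incidences of the third kind now give Eqs. (\ref{basic}).
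\end{proof}

\subsection{The Poisson structure}\label{Poisson}
Suppose we are given vectors (\ref{conf}) over $C$. Let $R$ be the polynomial ring over $C$ in the variables $u_\nu$, $q_0$ and $q_i$, $i\in I$. Let $M$ be the free $R$-module with basis
$$
m_i\,,\quad e_1,\,e_2,\,e_3\,,\quad n_j\,,\quad \tau_i\,,\quad \tau_j'\qquad(i\in I,\ j\in J)\,.
$$
Denote by $\mathcal{D}$ the set of first-order $C$-linear differential operators on $M$ with scalar symbol. Then $\mathcal{D}\ltimes M$ is a Lie--Rinehart algebra in which $M$ is an abelian ideal. Write $E(y',y)$ for the matrix unit taking the basis vector $y$ to $y'$. We consider the elements
\begin{equation}\label{gens}
\begin{array}{ll}
\displaystyle a_i=\sum_{l=1}^3v_i^l\,E(e_l,m_i)+\tau_i\,,\qquad & a'_{il}=q_0q_i\,E(e_l,m_i)\,,\\[4mm]
\displaystyle b_j=\sum_{l=1}^3\ell_{jl}\,E(n_j,e_l)+\tau'_j\,, & b'_{jl}=q_0\,E(n_j,e_l)\,,\\[5mm]
c_{ij}=\begin{cases}q_0E(n_j,m_i)&\text{if }(i,j)\in\mathcal{R}\,,\\ E(n_j,m_i)&\text{otherwise}\,,\end{cases}\qquad &
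\displaystyle p_\nu=w_\nu\frac{\partial}{\partial u_\nu}\,,
\end{array}
\end{equation}
where $w_\nu=q_0\prod_{i:\,\nu\in K_i}q_i$.

We assign \emph{weights} $|\cdot|$ in the free abelian group with basis $|q_0|$, $|q_i|$, $|m_i|$, $|e|$, $|n_j|$. The ring $C[u]$ has weight zero, each $e_l$ has weight $|e|$, and $|\tau_i|=|e|-|m_i|$, $|\tau'_j|=|n_j|-|e|$. All the elements (\ref{gens}) are then homogeneous. We call
$$
q_0,\ q_i,\ m_i,\ e_l,\ n_j,\ a_i,\ a'_{il},\ b_j,\ b'_{jl},\ c_{ij},\ p_\nu
$$
the \emph{positive variables}. In Secs. \ref{Poisson} and \ref{Recover}, the monomials whose weights we consider are monomials in these variables.

Define two linear functions of the weight, both vanishing on $|q_0|$ and $|q_i|$. The \emph{rank} takes the value $1$ on $|m_i|$, $|e|$, $|n_j|$, and the \emph{level} takes on them the values $1$, $2$, $3$, respectively. The variables $m,e,n$ have rank $1$ and all others have rank $0$. Among the latter, $q$ and $p$ have level $0$, the variables $a,a',b,b'$ have level $1$, and $c$ has level $2$. Comparing ranks and levels, we find:
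\begin{enumerate}
\item[(W1)] If $(i,j)\in\mathcal{R}$, the only monomial of weight $|a_i|+|b_j|$ is $a_ib_j$.
\item[(W2)] If $\chi$ is a combination of $|q_0|$ and the $|q_{i'}|$ with $i'\neq i$, every monomial of weight $|a_i|+\chi$ is divisible by $a_i$.
\item[(W3)] The only monomial of weight $|q_0|$ is $q_0$.
\end{enumerate}
In (W3) we use that $w_\nu\neq q_0$, because the unknown $\upsilon_\nu$ may depend on $u_\nu$.

Choose an integer-valued linear function of the weight, called the \emph{degree}, with two properties. It is positive on the positive variables, and
\begin{enumerate}
\item[(W4)] a monomial having the same degree as a product of at most two positive variables has the same weight as that product.
\end{enumerate}
To find one, note that the level plus the sum of the $q$-coordinates is positive on all positive variables. For the functions close to this one, only finitely many monomials can violate (W4). It suffices to take a nearby rational function outside finitely many hyperplanes and to clear denominators. Let $h\in\mathcal{D}$ be the operator multiplying each homogeneous element of $M$ by its degree. It has weight zero.

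\begin{lemma}\label{LR}
The elements (\ref{gens}), together with $h$, $m_i$, $e_l$, $n_j$, form an $R$-basis of a Lie--Rinehart subalgebra $\mathcal{L}\subset\mathcal{D}\ltimes M$.
\end{lemma}

\begin{proof}
These elements are linearly independent, since the $q$'s are not zero divisors and each $a_i$ or $b_j$ has its own summand $\tau_i$ or $\tau'_j$. The bracket with $h$ multiplies each of them by its degree. Their brackets with $m_i,e_l,n_j$ lie in the span of $m_i,e_l,n_j$. It remains to consider the nonzero brackets among the elements (\ref{gens}).

The bracket $[p_\nu,a_i]=w_\nu\sum_l\partial_\nu v_i^l\,E(e_l,m_i)$ vanishes if $\nu\notin K_i$. Otherwise $q_0q_i$ divides $w_\nu$, and the bracket is a combination of the $a'_{il}$. Similarly, $[p_\nu,b_j]$ is a combination of the $b'_{jl}$. The bracket $[b_j,a_i]=(\ell_jv_i)E(n_j,m_i)$ vanishes if $(i,j)\in\mathcal{R}$, and is a multiple of $c_{ij}$ otherwise. Finally, $[b_j,a'_{il}]$, $[b'_{jl},a_i]$ and $[b'_{jl},a'_{il'}]$ are multiples of $q_0E(n_j,m_i)$.
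\end{proof}

The symmetric algebra of $\mathcal{L}$ is a Poisson algebra $C[z_1,\ldots,z_N]$, where the $z$'s are the $u_\nu$, $h$ and the positive variables. The number $N$ does not depend on the initial values of $\mathcal{S}$. Taking the initial solution over $C=Z$, we obtain the Hochschild cocycle
$$
\pi(a,b)=\sum_{\alpha,\alpha'}\{z_\alpha,z_{\alpha'}\}\frac{\partial a}{\partial z_\alpha}\frac{\partial b}{\partial z_{\alpha'}}\,,\qquad a,b\in A_\Gamma\,,
$$
and we define
\begin{equation}\label{Pi}
\Pi=\big[\beta+\tfrac12\pi\big]\in HH^2(A_\Gamma,A_\Gamma)\,.
\end{equation}
All steps of this construction are effective.

\begin{lemma}\label{Suff}
The class $\Pi$ is a Poisson structure. If $\mathcal{S}$ has a solution, or a solution modulo $t^n$, then $\Pi$ is quantizable, or quantizable modulo $t^n$, respectively.
\end{lemma}

\begin{proof}
The class of $\beta$ is quantized by $H[z]$. The class of $\frac12\pi$ is quantized by tensoring the product (\ref{Rin}), taken over $C=Z[t]/(t^n)$, with $B$ over $Z$. Hence $[\beta,\beta]=[\pi,\pi]=0$ in cohomology. Further, $\pi$ is a sum of cup products of central elements and derivations $\partial/\partial z_\alpha$. Each of these lifts to a cocycle of $H[z]$, so its bracket with $\beta$ is a coboundary. By the Leibniz rule $[\beta,\pi]=0$ in cohomology, and therefore $[\Pi,\Pi]=0$.

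A solution of $\mathcal{S}$ modulo $t^n$ gives vectors (\ref{conf}) over $C=\mathcal{Z}/t^n\mathcal{Z}$ lifting the initial ones. Lemma \ref{LR} and Eq. (\ref{Rin}) then give an associative $C$-algebra $(C[z],\star)$. The algebra
$$
(H/t^nH)\otimes_C(C[z],\star)
$$
is a deformation of $A_\Gamma$ modulo $t^n$ with first-order term $\beta+\frac12\pi$. For a formal solution these algebras are compatible, and we pass to the limit.
\end{proof}

\subsection{Recovering the configuration}\label{Recover}
Now let $\ast$ be any quantization of $\Pi$, with $\mu_1=\beta+\frac12\pi$. We write $A=A_\Gamma$. The weight and the degree define gradings $A=\bigoplus A^\chi=\bigoplus A_m$, and $A^0=A_0=B[u,h]$. Since the $z$'s are central in $A$ and $\beta$ is normalized,
\begin{equation}\label{comm}
z_\alpha\ast a-a\ast z_\alpha\equiv t\,\pi(z_\alpha,a)\pmod{t^2}\,,\qquad a\in A\,.
\end{equation}

\begin{lemma}\label{Grad}
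After an equivalence transformation preserving $\mu_1$, the product $\ast$ respects the degree. In particular, $\mathcal{B}=A_0[[t]]$ is a subalgebra, and $\mathcal{B}/t^2\mathcal{B}=(H/t^2H)[u,h]$. Let $\mathcal{A}^\chi$ be the right $\mathcal{B}$-module spanned by the ordered $\ast$-products of positive variables of total weight $\chi$. Then $\mathcal{A}^\chi/t\mathcal{A}^\chi=A^\chi$ and $\mathcal{A}^\chi\ast\mathcal{A}^{\chi'}\subset\mathcal{A}^{\chi+\chi'}$.
\end{lemma}

\begin{proof}
By Eq. (\ref{comm}), the derivation $t^{-1}[h,-]$ of the $\ast$-product acts modulo $t$ as multiplication by $m$ on $A_m$. Hence $A[t]/(t^n)$ is the direct sum of the generalized eigenspaces of this derivation, with integer eigenvalues. These form an algebra grading that lifts the grading of $A$ and is compatible with change of $n$. Sending each $a\in A_m$ to its component with eigenvalue $m$ defines an equivalence transformation $1+tT+\cdots$ that makes $\ast$ homogeneous. Both the old and the new $\mu_1$ have degree zero, so their difference is, up to sign, the coboundary of the degree-zero component of $T$. A further, homogeneous, transformation restores $\mu_1$. The description of $\mathcal{B}/t^2\mathcal{B}$ follows because $\pi$ vanishes on $A_0$.

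By Nakayama's lemma, $A_m[[t]]$ is a free right $\mathcal{B}$-module with a finite basis formed by the ordered $\ast$-products of degree $m$. So each $\mathcal{A}^\chi$ is a direct summand of some $A_m[[t]]$, with reduction $A^\chi$. For positive variables $z,z'$ and $b\in\mathcal{B}$, property (W4) gives
$$
[z,b]\in t\mathcal{A}^{|z|}\,,\qquad [z,z']\in t\mathcal{A}^{|z|+|z'|}\,.
$$
Thus any word of weight $\chi$ in positive variables and elements of $\mathcal{B}$ equals an element of $\mathcal{A}^\chi$ plus $t$ times a sum of such words. Iterating, we see that the word lies in the closed submodule $\mathcal{A}^\chi$.
\end{proof}

From here on all products are $\ast$-products, and we omit the symbol $\ast$.

\begin{lemma}\label{Central}
The initial solution of $\mathcal{S}^+$ lifts to central elements $\hat f\in\mathcal{B}$ satisfying Eqs. (\ref{basic}). Each $\hat f$ commutes with $q_0$ and with all $p_\nu$ such that $\nu\notin K_f$.
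\end{lemma}

\begin{proof}
Let $\mathcal{O}$ and $\mathcal{M}$ be the direct sums of the $\mathcal{A}^\chi$ over the weights of rank $0$ and of rank $1$. By Nakayama's lemma, $\mathcal{M}$ is a free right $\mathcal{O}$-module with basis $m_i,e_l,n_j$. Left multiplication therefore defines a homomorphism $\rho$ from $\mathcal{O}$ to matrices over $\mathcal{O}$:
$$
xy=\sum_{y'}y'\rho(x)_{y'y}\,,\qquad y,y'\in\{m_i,e_l,n_j\}\,.
$$
For homogeneous $x$, the entry $\rho(x)_{y'y}$ has weight $|x|+|y|-|y'|$. The components of positive level form an ideal of $\mathcal{O}$. It is complementary to the subalgebra $\mathcal{O}_0$ of level zero, whose weights are combinations of $|q_0|$ and the $|q_i|$. Reducing $\rho$ modulo this ideal, we get a homomorphism $\sigma$ from $\mathcal{O}$ to matrices over $\mathcal{O}_0$.

Comparison of weights and Eq. (\ref{comm}) give the following.
\begin{itemize}
\item For $x\in\mathcal{O}_0$ the matrix $\sigma(x)$ is block diagonal, the blocks being the individual $m_i$, the individual $n_j$, and the triple $e_1,e_2,e_3$. Its $3\times3$ block $\sigma_e(x)$ is congruent to $x\cdot1$ modulo $t$.
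\item The only nonzero entries of $\sigma(a_i)$ are $\sigma(a_i)_{e_lm_i}=t\hat v_i^l$, where $\hat v_i\in\mathcal{B}^3$ lifts $v_i$.
\item The only nonzero entries of $\sigma(b_j)$ are $\sigma(b_j)_{n_je_l}=t\hat\ell_{jl}$, where $\hat\ell_j\in\mathcal{B}^3$ lifts $\ell_j$.
\end{itemize}
In particular, $\sigma(a_i)\sigma(b_j)=0$. If $(i,j)\in\mathcal{R}$, then (W1) gives $b_ja_i\in a_ib_j\mathcal{B}$. Applying $\sigma$, we obtain
\begin{equation}\label{inc}
\hat\ell_j\hat v_i=0\,.
\end{equation}
Next let $\chi$ be as in (W2) and $x\in\mathcal{A}^\chi$. Then $xa_i\in a_i\mathcal{A}^\chi$, and applying $\sigma$ we obtain
\begin{equation}\label{eigen}
\sigma_e(x)\hat v_i=\hat v_ix_i\qquad\text{for some }x_i\in\mathcal{A}^\chi .
\end{equation}

Eqs. (\ref{inc}) and (\ref{eigen}) are preserved if we multiply the $\hat v_i$ on the right by units of $\mathcal{B}$. They are also preserved by the substitution
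$$
\hat v_i\mapsto g^{-1}\hat v_i\,,\qquad\hat\ell_j\mapsto\hat\ell_jg\,,\qquad\sigma_e\mapsto g^{-1}\sigma_eg\,,
$$
where $g\in\mathrm{GL}_3(\mathcal{B})$. Take for the columns of $g$ the first three points of the lifted frame, rescaled so that their sum is the fourth point. Then $g\equiv1\pmod t$, and after these changes the frame is undeformed. By Lemma \ref{Staudt} we may also assume that $\hat v_f=(\hat f,0,1)^T$.

Fix $f$, and let $\chi$ be one of the weights $0$, $|q_0|$, $|p_\nu|$ with $\nu\notin K_f$. Then Eq. (\ref{eigen}) holds for $\hat v_f$ and for the four points of the frame. The frame shows that $\sigma_e(x)=\bar x\cdot1$ for some $\bar x\in\mathcal{A}^\chi$. The equation for $\hat v_f$ then gives $\bar x\hat f=\hat f\bar x$. The map $x\mapsto\bar x$ is the identity modulo $t$, hence a bijection of $\mathcal{A}^\chi$. Therefore $\hat f$ commutes with all of $\mathcal{A}^\chi$. The case $\chi=0$ shows that the $\hat f$ are central in $\mathcal{B}$, and Lemma \ref{Staudt} completes the proof.
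\end{proof}

Let $\mathcal{C}_K$ be the algebra of central elements of $\mathcal{B}$ that commute with $q_0$ and with the $p_\nu$, $\nu\notin K$. We put $\mathcal{C}=\mathcal{C}_\varnothing$. The algebra $\mathcal{C}_K$ is closed, and $\mathcal{C}_K\cap t\mathcal{B}=t\mathcal{C}_K$. By Eq. (\ref{comm}), the reductions of its elements do not depend on $h$ or on the $u_\nu$ with $\nu\notin K$. On the other hand, it contains the $\hat\xi$'s and the $\hat\upsilon_\nu$ with $\nu\in K$. Hence
\begin{equation}\label{CK}
\mathcal{C}_K/t\mathcal{C}_K=Z[u_K]\,,\qquad \mathcal{C}_K=\text{the $t$-adic completion of }\mathcal{C}[\hat\upsilon_K]\,,
\end{equation}
the $\hat\upsilon_\nu$ being independent variables over $\mathcal{C}$.

The element $\hat\zeta$ is a root of a separable polynomial and is congruent to the primitive element of $k_0$, so it equals this element. Consequently $F(\hat s,\hat\upsilon,\hat\phi)=0$, and there is a homomorphism of $k$-algebras
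\begin{equation}\label{Phi}
\Phi:\mathcal{Z}\to\mathcal{C}\,,\qquad t\mapsto\hat s\in t\,\mathcal{C}\,,
\end{equation}
inducing the identity map of $Z$.

\subsection{The formal parameter}
It remains to show that $\hat s$ does not vanish to the second order. This is where symplectic reflections are essential. The center of a symplectic reflection algebra is known to be a nontrivial deformation of $Z$, see \cite{CBH}, \cite{GK}. We need a second-order version of this fact, valid for any continuation of $\beta$.

\begin{lemma}\label{Res}
Let $B'$ be a deformation of $B$ over $k[t]/(t^3)$ that agrees with $H$ modulo $t^2$. Then the inclusion $Z\subset B$ does not lift to a homomorphism of $k$-algebras from $Z$ to the center of $B'$.
\end{lemma}

\begin{proof}
Suppose that it does. We may assume that $k$ is algebraically closed. Choose lifts $\hat x\in B'$, linear in $x\in W^\ast$, that satisfy Eq. (\ref{SRA}) modulo $t^2$.

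Let $U\subset W$ be an affine open set whose points have trivial stabilizers. Then $k[U]$ is flat over $Z$, and $B\otimes_Zk[U]$ is the algebra of matrices over $k[U]$ with rows and columns labelled by $\Gamma$. At a point $v\in U$, the element $x\in W^\ast$ is the diagonal matrix with entries $x(gv)$, while $\Gamma$ acts by its left regular representation. Lifting the matrix units, we identify $B'\otimes_Zk[U]$ with the matrices over $k[U][t]/(t^3)$, and we write
$$
\hat x=X_0(x)+tX_1(x)+t^2X_2(x)\,.
$$
For $g\neq1$ put $d_g=v-gv$, and define regular maps $\eta_g,\eta'_g:U\to W$ by $x(\eta_g)=X_1(x)_{g1}$ and $x(\eta'_g)=X_1(x)_{1g}$. For $g\in S_\Gamma$, the entries $(g,1)$ and $(1,g)$ of Eq. (\ref{SRA}) give
\begin{equation}\label{wedge}
\eta_g\wedge d_g=\omega_g\,,\qquad\eta'_g\wedge d_g=-\omega_{g^{-1}}=-\omega_g\,,
\end{equation}
where $(a\wedge b)(x,y)=x(a)y(b)-y(a)x(b)$. Wherever all $x(d_g)$ are nonzero, the characteristic polynomial of $\hat x$ has a unique root reducing to $x(v)$. By second-order perturbation theory, the coefficient of $t^2$ in this root is
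\begin{equation}\label{alpha}
\alpha=X_2(x)_{11}+\sum_{g\neq1}\frac{x(\eta_g)\,x(\eta'_g)}{x(d_g)}\,.
\end{equation}
The characteristic polynomial does not depend on the choice of matrix units. Hence the expressions (\ref{alpha}) for different $U$ agree on overlaps.

Fix $\gamma\in S_\Gamma$, put $P=N^\gamma$, and let $G\subset\Gamma$ be the pointwise stabilizer of $W^\gamma$. Then $G\subset\mathrm{SL}(P)$, and each $g\in G\setminus\{1\}$ is a symplectic reflection with $\omega_g=\omega_\gamma$. Choose $v_0\in W^\gamma$ with stabilizer $G$. Choose $x\in W^\ast$ that is nonzero on $P$ and on each $v_0-gv_0$ with $g\notin G$. Take a basis of $P$ such that
$$
\omega_\gamma=\epsilon_1\wedge\epsilon_2\,,\qquad x(\epsilon_1)=1\,,\qquad x(\epsilon_2)=0\,,
$$
and denote the coordinates in this basis by superscripts.

We restrict $\alpha$ to the points $v=v_0+w$, where $w$ lies in a neighborhood $\Omega$ of $0\in P$ on which $x(d_g)\neq0$ for all $g\notin G$. For $w\neq0$ these points have trivial stabilizers. For $g\in G\setminus\{1\}$ we have $d_g=(1-g)w$, and Eq. (\ref{wedge}) shows that $x(\eta_g)=-x(\eta_g')=1/d_g^2$ on the line $d_g^1=0$. Thus, on $\Omega\setminus\{0\}$, the function $\alpha$ is regular except for simple poles along these lines, and $g$ contributes the polar part
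\begin{equation}\label{polar}
-\frac1{d_g^1\,(d_g^2)^2}\,.
\end{equation}
Write $\alpha=Q/\Delta$, where $\Delta$ is a product of linear forms, one for each of the lines. Then $Q$ is regular on $\Omega\setminus\{0\}$, hence on $\Omega$. The polar parts (\ref{polar}) are homogeneous of degree $-3$. Replacing $Q$ by its Taylor component of degree $\deg\Delta-3$, we obtain a homogeneous rational function $\alpha'$ of degree $-3$ with the same polar parts.

For $y\in P^\ast$ consider the rational $1$-form $y(w)\alpha'(w)(w^1\mathrm{d}w^2-w^2\mathrm{d}w^1)$ on the projective line of $P$. Computing in the coordinates $d_g^1,d_g^2$, we find that $g$ contributes the residue $y\big((1-g)^{-1}\epsilon_2\big)/\det(1-g|_P)$. The residues sum to zero. Since $(1-g)^{-1}+(1-g^{-1})^{-1}=1$ on $P$, pairing $g$ with $g^{-1}$ gives
$$
\sum_{g\in G\setminus\{1\}}\frac1{\det(1-g|_P)}=0\,.
$$
But each determinant has the form $2-\varepsilon-\varepsilon^{-1}$ for a root of unity $\varepsilon\neq1$, and such numbers are totally positive. This is a contradiction.
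\end{proof}

\begin{lemma}\label{Order}
The element $\hat s$ does not lie in $t^2\mathcal{C}$.
\end{lemma}

\begin{proof}
We first remove the variables $h$ and $u$ from $\mathcal{B}$. By Eq. (\ref{comm}), the map $b\mapsto t^{-1}[b,q_0]$ from $\mathcal{B}$ to $\mathcal{A}^{|q_0|}$ reduces to a nonzero multiple of $q_0\,\partial/\partial h$. By (W3), this reduction is surjective. The kernel $\mathcal{B}'$ is therefore a deformation of $B[u]$, and it contains $\mathcal{C}$ and the $\hat\upsilon_\nu$. The central elements $\hat\upsilon_\nu$ lift a regular sequence, so
$$
B'=\mathcal{B}'/(t^3,\hat\upsilon_1,\ldots,\hat\upsilon_r)
$$
is a deformation of $B$ over $k[t]/(t^3)$.

In $\mathcal{B}/t^2\mathcal{B}=(H/t^2H)[u,h]$ we have $\hat\upsilon_\nu=u_\nu+t\varrho_\nu(u,h)$ with $\varrho_\nu\in Z[u,h]$. The substitution $h\mapsto0$, $u_\nu\mapsto-t\varrho_\nu(0,0)$ is a homomorphism that kills the $\hat\upsilon_\nu$. It induces an isomorphism of deformations $B'/t^2B'\simeq H/t^2H$.

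Now suppose that $\hat s\in t^2\mathcal{C}$. Modulo $t^2$ the homomorphism (\ref{Phi}) kills $t$. It thus gives a homomorphism from $Z$ to the center of $B'/t^2B'$, that is, to $\mathcal{Z}/t^2\mathcal{Z}$. Since $\hat s^2\in t^4\mathcal{C}$, the same map $\Phi$ also gives a homomorphism from $\mathcal{Z}/t^2\mathcal{Z}$ to the center of $B'$. Their composition lifts the inclusion $Z\subset B$, contrary to Lemma \ref{Res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th}]
In view of Lemma \ref{Suff}, we only have to obtain a solution of $\mathcal{S}$ from a quantization. By Lemma \ref{Order}, the reduction $s_1\in Z$ of $\hat s/t$ is nonzero. Choose a $k$-point $v\in W$ with trivial stabilizer and with $s_1(v)\neq0$. The variety $\mathrm{Spec}\,Z$ is smooth at the image of $v$, and $\mathcal{C}$ is a flat deformation of $Z$. Hence evaluation at $v$ lifts to a homomorphism of $k[[t]]$-algebras $\mathcal{C}\to k[[t]]$. By Eq. (\ref{CK}), it extends to compatible homomorphisms $\mathcal{C}_K\to k[u_K][[t]]$ taking $\hat\upsilon_\nu$ to $u_\nu$. The images of the $\hat\phi$ have the required initial values and satisfy
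$$
F\big(s(t),u,\phi\big)=0\,,\qquad s(t)=s_1(v)\,t+O(t^2)\,.
$$
Substituting for $t$ the series inverse to $s(t)$, we get a solution of $\mathcal{S}$.
\end{proof}

\section{Examples and consequences}\label{Examples}

We now apply Theorem \ref{Th} to particular systems. Throughout, $\Gamma$ is any finite symplectic group with a symplectic reflection, for example $\mathbb{Z}_2$.

\subsection{Differential equations}\label{Diff}
Derivatives can be expressed within a system. Let $\phi$ and $\psi$ be unknowns depending on $u_1,\ldots,u_r$. Introduce a new variable $u_1'$, an unknown $\phi'$ depending on $u_1',u_2,\ldots,u_r$, and an unknown $\varrho$ depending on all the variables. Impose the equation
\begin{equation}\label{Taylor}
\phi'=\phi+(u_1'-u_1)\psi+(u_1'-u_1)^2\varrho\,.
\end{equation}
Setting $u_1'=u_1$ shows that $\phi'$ is obtained from $\phi$ by renaming $u_1$. Hence Eq. (\ref{Taylor}) can be solved for $\phi'$ and $\varrho$, and then uniquely, iff $\psi=\partial\phi/\partial u_1$. Higher derivatives are obtained by iteration.

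Initial values need not be prescribed. If $F$ has degree $m$ in the unknowns, we can replace it by $t^{m+1}F(t,u,\phi/t)$ and take all initial values to be zero. This proves the following statement.

\begin{corollary}\label{PDE}
Consider finitely many polynomial equations over $k_0$ in $t$, $u_1,\ldots,u_r$, unknown functions, and their partial derivatives with respect to the $u$'s. One can effectively construct a Poisson structure on some $A_\Gamma$ that is quantizable over $k$ iff these equations have a solution in $k[u_1,\ldots,u_r][[t]]$.
\end{corollary}

In particular, for every affine variety $Y$ over $\mathbb{Q}$ there is a Poisson structure with rational coefficients on some $S(V^\ast)\rtimes\mathbb{Z}_2$ that is quantizable over $k$ iff $Y$ has a $k$-point. The equation $\phi^2+1=0$ gives a structure that can be quantized over $\mathbb{C}$ but not over $\mathbb{R}$.

\subsection{Quantization to every finite order}\label{Finite}
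Take $r=2$ and three unknowns with zero initial values: $\phi$ depending on $u_1$ only, and $\psi,\psi'$ depending on both variables. Consider the equations
$$
\phi=t+(u_1-1)\psi\,,\qquad\phi=(u_1-tu_2)\psi'\,.
$$
They say that $\phi(1)=t$ and $\phi(tu_2)=0$. Modulo $t^n$ they are solved by $\phi=tu_1^n$. There is no formal solution, because $\phi(tu_2)=0$ forces $\phi=0$. The corresponding Poisson structure is quantizable modulo $t^n$ for every $n$, but has no quantization. No obstruction of finite order detects this.

\subsection{Undecidability}
A set of natural numbers is \emph{arithmetical} if it is definable in first-order arithmetic. Decidable sets, recursively enumerable sets and their complements are all arithmetical. A set is $\Sigma^1_1$ if it is defined by an arithmetical condition preceded by an existential quantifier over functions $\mathbb{N}\to\mathbb{N}$. It is $\Sigma^1_1$-\emph{complete} if, in addition, every $\Sigma^1_1$ set is its preimage under a computable map. A complete set is not arithmetical.

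We use two classical theorems. The first is due to Kleene \cite[Ch. 16]{Rog}: there is a uniformly computable family of rooted trees $T_e$, $e\in\mathbb{N}$, such that the set
$$
\mathcal{E}=\{e\mid T_e\text{ has an infinite branch}\}
$$
is $\Sigma^1_1$-complete. We number the vertices by natural numbers, the root being $0$. The second is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mati} that every recursively enumerable relation is Diophantine. It provides a polynomial $Q$ with integer coefficients such that $n_2$ is a child of $n_1$ in $T_e$ iff
\begin{equation}\label{Dio}
Q(e,n_1,n_2,n_3,\ldots,n_r)=0\qquad\text{for some }n_3,\ldots,n_r\in\mathbb{N}\,.
\end{equation}

\begin{theorem}\label{Und}
There are a fixed space $V=W\oplus k^N$ and a computable sequence of Poisson structures $\Pi_e$ on $S(V^\ast)\rtimes\Gamma$, defined over $k_0$, such that over any field $k\supset k_0$ the structure $\Pi_e$ is quantizable iff $e\in\mathcal{E}$. In particular, quantizability is undecidable and is not an arithmetical property. For $k=k_0$ and for $k=\mathbb{C}$, the set of quantizable Poisson structures defined over $k_0$ is $\Sigma^1_1$-complete.
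\end{theorem}

\begin{proof}
Put $\theta_\nu=u_\nu\,\partial/\partial u_\nu$. Consider unknowns $\varepsilon\in k[[t]]$, $\psi\in k[u_1][[t]]$ and $\phi\in k[u_1,\ldots,u_r][[t]]$, with the initial values $e$, $u_1^e$ and $0$, and the equations
\begin{equation}\label{tree}
\begin{array}{c}
\theta_1\psi=\varepsilon\psi\,,\qquad Q(\varepsilon,\theta_1,\ldots,\theta_r)\phi=0\,,\\[2mm]
\phi(u_1,1,\ldots,1)=t+t\,\phi(1,u_1,1,\ldots,1)\,.
\end{array}
\end{equation}
These can be written as a system. Derivatives are removed by Eq. (\ref{Taylor}). The last equation says that there are unknowns $\phi_1(u_1)$ and $\phi_2(u_2)$ with
$$
\phi-\phi_1\in(u_\nu-1\mid\nu\neq1)\,,\quad\phi-\phi_2\in(u_\nu-1\mid\nu\neq2)\,,\quad\phi_1-t-t\phi_2\in(u_1-u_2)\,,
$$
and membership in these ideals is expressed by further unknowns with zero initial values. The number $e$ enters only through the initial values. By Theorem \ref{Th}, we get Poisson structures $\Pi_e$ on one and the same algebra. We have to show that Eqs. (\ref{tree}) are solvable iff $e\in\mathcal{E}$.

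The coefficient of $u_1^e$ in $\psi$ is a unit, so the first equation forces $\varepsilon=e$. The second equation then says that $\phi$ contains only monomials $u_1^{n_1}\cdots u_r^{n_r}$ whose exponents are zeros of $Q(e,-)$. Write
$$
\phi(u_1,u_2,1,\ldots,1)=\sum a_{nn'}u_1^nu_2^{n'}\,,\qquad a_{nn'}\in k[[t]]\,.
$$
By Eq. (\ref{Dio}), $a_{nn'}=0$ unless $n'$ is a child of $n$. The third equation becomes
$$
\sum_{n'}a_{0n'}=t\,,\qquad\sum_{n''}a_{n'n''}=t\,a_{nn'}\quad\text{whenever $n'$ is a child of $n$}\,.
$$
Thus some edge leaving the root has a nonzero coefficient, and every edge with a nonzero coefficient is followed by another one. This produces an infinite branch.

Conversely, given an infinite branch, choose for its $j$-th edge a solution of Eq. (\ref{Dio}), and let $\mathbf{u}_j$ be the corresponding monomial. Then $\varepsilon=e$, $\psi=u_1^e$ and $\phi=\sum_{j\geq1}t^j\mathbf{u}_j$ solve Eqs. (\ref{tree}).

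Finally, for $k=k_0$ or $\mathbb{C}$, a quantization is specified by countably many coefficients. These can be coded by a function $\mathbb{N}\to\mathbb{N}$, on which associativity and the value of $\mu_1$ impose an arithmetical condition. So the set of quantizable structures is $\Sigma^1_1$.
\end{proof}

\subsection{Quantizations without formulas}
One might still hope for a procedure that computes a $\ast$-product whenever one exists. This fails even if the procedure is allowed to depend on the Poisson structure. In the next statement $\deg$ is the usual polynomial degree on $A_\Gamma$.

\begin{corollary}\label{Noncomp}
Some $\Pi_e$ is quantizable over $k_0$ and has the following property. For each of its quantizations, over any field, the function
$$
D(n)=\max\{\deg\mu_m(a,b)\mid m,\ \deg a,\ \deg b\leq n\}
$$
is not bounded above by any computable function. In particular, $\Pi_e$ has no computable quantization.
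\end{corollary}

\begin{proof}
Suppose that each $\Pi_e$ with $e\in\mathcal{E}$ has a quantization with a computable bound. Its first-order term differs from the representative (\ref{Pi}) by the coboundary of a $1$-cochain $T$. This cochain is determined recursively by $\mu_1$ and by its values on finitely many generators, so the degrees of its values also have a computable bound.

Given $e$ and a computable bound, regard the coefficients of all $\mu_m(a,b)$ and $T(a)$, for basis elements $a,b$, as countably many unknowns. Associativity and the condition on $\mu_1$ form a recursively enumerable set of polynomial equations over $k_0$. These have a solution in some extension of $k_0$ iff no finite subset of them generates the unit ideal, which is an arithmetical condition. If they have such a solution, then $e\in\mathcal{E}$ by Theorem \ref{Und}. Hence $e\in\mathcal{E}$ iff this condition holds for some program computing a total function. This would make $\mathcal{E}$ arithmetical, a contradiction.
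\end{proof}

\begin{remark}
The recursion of Ref. \cite{ShSk} starts from more than a Poisson structure. It requires a coresolution, a contracting homotopy and a central cocycle, and it yields a computable $\ast$-product whenever these data are computable. For the structures of Corollary \ref{Noncomp}, computable data of this kind do not exist. Our results concern polynomial algebras, and the dimension of $V$ in Theorem \ref{Und} is very large. They leave open what happens in small dimensions and for algebras of smooth functions.
\end{remark}

\end{document}
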